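\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\CP}{\mathbf{CP}^2}
\newcommand{\CPb}{\overline{\mathbf{CP}}^{\,2}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title{Rational Blowups and Symplectic $4$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The rational blowdown of Fintushel and Stern \cite{FS1} replaces a linear plumbing $C_p$ of $2$-spheres in a smooth $4$-manifold by a rational ball $B_p$. The reverse operation is called a rational blowup. At the end of \cite[\S3]{FS1} they observe that a manifold with no symplectic structure can have a symplectic rational blowup, and they raise the possibility that every smooth $4$-manifold can be made symplectic in this way. Since $b^+$ is unchanged by the operation, the natural setting for the question is that of simply connected manifolds with $b^+$ odd.

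The usual obstructions to a symplectic structure do not settle the matter, because a rational blowup can create Seiberg-Witten basic classes. For instance, $3\CP\#18\CPb$ has none, and it can be rationally blown up to the $K3$ surface \cite[\S3]{FS1}. In this paper we answer the question in the negative, even for homotopy $K3$ surfaces and for arbitrarily long sequences of blowups. Let $E(n)_K$ be the result of knot surgery \cite{FS3} along a fiber of the elliptic surface $E(n)$.

\begin{mainthm}\label{main}
Let $n\ge2$ and let $K$ be a knot whose Alexander polynomial is not monic. Then no manifold obtained from $E(n)_K$ by a finite sequence of rational blowups, ordinary blowups and ordinary blowdowns is symplectic. In particular, infinitely many smooth manifolds homeomorphic to the $K3$ surface cannot be rationally blown up to a symplectic manifold.
\end{mainthm}

\noindent Some condition on $K$ is needed, since $E(n)_K$ is itself symplectic when $K$ is fibered. The case of the empty sequence is due to Fintushel and Stern \cite{FS3}.

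Theorem~\ref{main} comes from a classification. In \cite{FS1} the basic classes of a rational blowdown are worked out explicitly for two kinds of configurations, the taut ones and those which arise from a nodal fiber. We determine what happens for an arbitrary smooth embedding of $C_p$ in a symplectic manifold, and then for arbitrary embeddings in the manifolds which result. One consequence is the following monotonicity theorem, in which no relation is assumed between the symplectic forms and the surgeries.

\begin{mainthm}\label{kod}
Let $X$ and $Y$ be simply connected symplectic $4$-manifolds with $b^+>1$, with minimal models $X_0$ and $Y_0$. Suppose that, as a smooth oriented manifold, $Y$ is obtained from $X$ by rational blowups, ordinary blowups and ordinary blowdowns. Then $c_1^2(X_0)\ge c_1^2(Y_0)$, and the Kodaira dimension of $X$ is at least that of $Y$.
\end{mainthm}

The closest earlier work concerns symplectic configurations. Symington \cite{Sy} proved that these can be blown down symplectically, and Dorfmeister \cite{D} studied the Kodaira dimension under the blowdown of a symplectic sphere of square $-4$. Evans and Smith \cite{ES} bounded symplectic embeddings of rational balls by studying how exceptional curves meet the corresponding chain of spheres. We also study how exceptional classes meet the chain. For a smooth chain there is no positivity of intersections, and we use instead the relation for embedded spheres from \cite{FS2}. Three of the cases which appear in our classification match the smooth embeddings of $B_p$ found by Khodorovskiy \cite{Kh}.

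These theorems concern the configurations $C_p$ of \cite{FS1}. For the more general linear chains of Park \cite{P} we also answer the question in the negative, but only with a reducible example (Theorem~\ref{general}); we have not extended Theorem~\ref{main} to those chains. Nor do we decide whether every simply connected manifold with $b^+$ odd can be made symplectic when rational blowups and rational blowdowns are both allowed.

The paper is organized as follows. In \S2 we put the rational blowdown formula into a convenient form, and in \S3 we list the examples which guide the classification. In \S4 we define a minimal model for the Seiberg-Witten invariant, show that symplectic manifolds have one, and describe how an embedded sphere can be placed with respect to it. The central result, Theorem~\ref{class}, is proved in \S5, and Theorems~\ref{main} and~\ref{kod} are deduced from it in \S6. General linear chains are treated in \S7.

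\section{The Homology of a Rational Blowdown}

Our $4$-manifolds are smooth and oriented, and symplectic forms are compatible with the orientation. Until \S7, the closed manifolds to which our results apply are simply connected and have $b^+>1$. We identify $H_2$ with $H^2$, and spin$^c$ structures with characteristic classes. For a characteristic class $\kappa$ on $Y$ the Seiberg-Witten moduli space has dimension
\[ d(\kappa)=\tfrac14\bigl(\kappa^2-2e(Y)-3\,\mathrm{sign}(Y)\bigr). \]
We call $|SW_Y(\kappa)|$ the {\em weight} of $\kappa$. The class is {\em basic} if its weight is nonzero, and $Y$ has {\em simple type} if $d(\kappa)=0$ for every basic class.

For $p\ge2$, the plumbing $C_p$ is a neighborhood of a chain of spheres $u_0,\dots,u_{p-2}$ with $u_0^2=-(p+2)$, with $u_j^2=-2$ for $j\ge1$, and with $u_j\cdot u_{j+1}=1$. Let
\[ Y=Y^*\cup C_p,\qquad X=Y^*\cup B_p; \]
so $X$ is the rational blowdown of $Y$. The map $\pi_1(\partial B_p)\to\pi_1(B_p)$ is onto and $C_p$ is simply connected. Hence $\pi_1(Y)$ is a quotient of $\pi_1(X)$, and every manifold in the sequences of Theorems~\ref{main} and~\ref{kod} is simply connected.

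Define $f_1,\dots,f_{p-1}\in H_2(C_p;\Q)$ by
\begin{equation}\label{fi}
u_0=-2f_1-f_2-\cdots-f_{p-1},\qquad u_j=f_j-f_{j+1}\quad(1\le j\le p-2).
\end{equation}
By \cite[Lemma 2.1 and \S3, Example 3]{FS1}, the union $C_p\cup(-B_p)$ is $\#(p-1)\CPb$, and the $f_i$ are its standard generators. In particular $f_i\cdot f_j=-\delta_{ij}$. We identify $H_2(X;\Q)=H_2(Y^*;\Q)$ with the orthogonal complement of the $f_i$ in $H_2(Y;\Q)$. The projection onto this subspace is
\begin{equation}\label{proj}
\pi(z)=z+\sum_i(z\cdot f_i)f_i.
\end{equation}
Say that a characteristic class $\kappa$ on $Y$ {\em descends} if $\kappa\cdot f_i=\pm1$ for each $i$.

\begin{lem}\label{char}
The characteristic classes of $X$ are exactly the classes $\pi(\kappa)$ where $\kappa$ descends. The spin$^c$ structures of $\kappa$ and $\pi(\kappa)$ agree on $Y^*$, and $d(\pi(\kappa))=d(\kappa)$.
\end{lem}

\begin{proof}
The boundary value of a spin$^c$ structure on $C_p$ extends over $B_p$ if and only if the structure extends over $\#(p-1)\CPb$, that is, if and only if its Chern class is an odd integer on each $f_i$. So if $\kappa$ descends, its restriction to $Y^*$ extends over $X$. The Chern class of the extension is $\pi(\kappa)$.

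Conversely, restrict a spin$^c$ structure on $X$ to $Y^*$. Because $C_p$ is simply connected, the restriction extends to some $\kappa$ on $Y$, and all the numbers $\kappa\cdot f_i$ are odd. We are free to add to $\kappa$ twice any element of
\[ H_2(C_p;\Z)=\Bigl\{\sum a_if_i \Bigm| a_i\in\Z,\ \sum a_i\equiv0 \pmod p\Bigr\}. \]
Thus the vector $(\kappa\cdot f_i)$ may be replaced by any vector of odd integers with the same sum modulo $2p$. The sums of $p-1$ signs represent all $p$ residues modulo $2p$ which have the parity of $p-1$, so we can arrange that $\kappa$ descends.

Finally, $\pi(\kappa)^2=\kappa^2+p-1$, and $2e+3\,\mathrm{sign}$ also increases by $p-1$.
\end{proof}

The rational blowdown formula \cite[Theorem 8.2]{FS1} says in particular that spin$^c$ structures on $X$ and $Y$ which agree on $Y^*$ and have the same dimension have the same weight. We therefore have:

\begin{prop}\label{formula}
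The basic classes of $X$ are the classes $\pi(\kappa)$, where $\kappa$ is a basic class of $Y$ which descends, and $\pi(\kappa)$ has the same weight as $\kappa$. If $Y$ has simple type, so does $X$. \qed
\end{prop}

\section{Examples}

The following examples are not needed in the proofs, but they explain the cases which will arise in \S5.

\smallskip
\noindent{\bf Example 1.} Let $Z$ be a manifold of simple type containing a nodal fiber $S$ orthogonal to its basic classes. In $Z\#(p-1)\CPb$ there is a copy of $C_p$ with
\[ u_0=S-2e_1-e_2-\cdots-e_{p-1},\qquad u_j=e_j-e_{j+1}, \]
whose blowdown is a logarithmic transform of order $p$. Each basic class $\kappa$ of $Z$ gives rise to basic classes $\kappa+jS/p$, for $j=p-1,p-3,\dots,1-p$ \cite[\S8]{FS1}.

\smallskip
\noindent{\bf Example 2.} The basic classes of $E(4)$ are $0$ and $\pm2F$, where $F$ is the fiber. When a section is rationally blown down, only the two extreme classes descend, and their square increases from $0$ to $1$. When a sphere of square $-4$ in $E(2)$ is blown down, no basic class descends. Both configurations are taut in the sense of \cite{FS1}.

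\smallskip
\noindent{\bf Example 3.} Khodorovskiy \cite{Kh} embeds $B_p$ in a neighborhood of a sphere of square $-(p+1)$. She also embeds it in a neighborhood of a sphere of square $-4$ when $p$ is odd, and in $B_2\#\CPb$ when $p$ is even. So a fixed manifold may have rational blowups of arbitrarily large order, and Theorem~\ref{main} cannot be proved by bounding $p$.

\section{Minimal Models for the Seiberg-Witten Invariant}

The set of basic classes is finite, and $\kappa$ and $-\kappa$ have the same weight. We need two further facts, both from \cite{FS2}.

\begin{itemize}
\item[(SW1)] On $Y\#\CPb$, with exceptional class $e$, the class $\kappa+(2j+1)e$ has the weight of $\kappa$ if $d(\kappa)\ge j(j+1)$, and has weight $0$ otherwise.
\item[(SW2)] If $u$ is represented by an embedded sphere of square $-b<0$, and $\kappa$ is a basic class with $\kappa\cdot u\ge b$, then $\kappa+2u$ is basic.
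\end{itemize}

By a {\em weighted set} we mean a finite nonempty subset of a rational quadratic space, with a positive weight attached to each element, such that the set and the weights are invariant under $-1$.

\begin{defn}\label{model}
A {\em minimal model} for a weighted set $\cB$ consists of vectors $e_1,\dots,e_m$ with $e_i\cdot e_j=-\delta_{ij}$, a set $\cL$ orthogonal to them, and a number $v$, such that:
\begin{itemize}
\item[(a)] $\cB=\{L\pm e_1\pm\cdots\pm e_m\mid L\in\cL\}$, and the weight of an element depends only on $L$;
\item[(b)] $L^2=v$ and $|L\cdot L'|\le v$ for all $L,L'\in\cL$.
\end{itemize}
A manifold has an {\em SW-minimal model} if it has simple type and its basic classes form a weighted set with a minimal model.
\end{defn}

We regard $\cL$ as a weighted set in the evident way. Note that $v\ge0$. For a manifold, $2e_i$ is a difference of characteristic classes, so the $e_i$ and the elements of $\cL$ are integral. (Simple type has recently been proved in general \cite{HLW}, but we shall not use this.)

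\begin{lem}\label{sphere}
Suppose that $Y$ has an SW-minimal model. Let $u$ be an integral class of square $-b<0$ for which the conclusion of {\rm(SW2)} holds. Then one of the following is true:
\begin{itemize}
\item[(T)] $|\kappa\cdot u|\le b-2$ for every basic class $\kappa$;
\item[(E)] $u$ is a sum of $b$ classes $\pm e_i$ with distinct indices.
\end{itemize}
\end{lem}

\begin{proof}
Write $u=\alpha+\sum m_ie_i$ with $\alpha$ orthogonal to the $e_i$. The maximum of $\kappa\cdot u$ over the basic classes is $a+\sum|m_i|$, where $a=\max_{\cL}L\cdot\alpha\ge0$. It has the parity of $b$. Suppose that (T) fails, so that the maximum is at least $b$.

Take any $L\in\cL$ with $L\cdot\alpha=a$, and choose signs so that $\kappa=L+\sum\pm e_i$ attains the maximum. Then $\kappa+2u$ is basic. All basic classes have the same square, so $\kappa\cdot u=b$. Moreover $L+2\alpha\in\cL$, and the inequality $L\cdot(L+2\alpha)\le v$ gives $a=0$. Since $\cL=-\cL$, every element of $\cL$ is now orthogonal to $\alpha$ and could have been chosen as $L$. Thus $\cL+2\alpha\subset\cL$, and $\alpha=0$ because $\cL$ is finite. Finally $\sum m_i^2=b=\sum|m_i|$, which is (E).
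\end{proof}

We call $u$ {\em taut} in the first case and {\em exceptional} in the second. When $b=1$ it must be exceptional. The vectors $e'_i$ of any second minimal model satisfy the hypothesis of the lemma. Hence an SW-minimal model is unique up to the order and signs of the $e_i$, and we may write $\cL(Y)$ and $v(Y)$. The lemma also shows that every embedded sphere of square $-1$ represents one of the $\pm e_i$. With (SW1) this gives:

\begin{cor}\label{blowup}
The manifold $Y\#\CPb$ has an SW-minimal model if and only if $Y$ does, and then they have the same weighted set $\cL$ and the same $v$. \qed
\end{cor}

We turn to symplectic manifolds, where the arguments are those of Taubes. Let $(Z,\omega)$ be closed and symplectic, with canonical class $K_\omega$. Write $\fs_A$ for the canonical spin$^c$ structure twisted by $A\in H^2(Z;\Z)$. It has Chern class $2A-K_\omega$ and dimension $A\cdot(A-K_\omega)$, and its conjugate is $\fs_{K_\omega-A}$. Call $A$ {\em persistent} if the Seiberg-Witten equations for $\fs_A$ have a solution for every metric and every self-dual perturbation. If $A$ is persistent, so is $K_\omega-A$. In the next lemma $Z$ need not be simply connected.

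\begin{lem}\label{positive}
If $Z$ is a minimal symplectic manifold with $b^+>1$ and $A$, $A'$ are persistent, then $A\cdot A'\ge0$. In particular $d(\fs_A)\le0$.
\end{lem}

\begin{proof}
Choose a generic compatible almost complex structure $J$. A simple irreducible $J$-curve $C$ of genus $g$ then satisfies $g-1-K_\omega\cdot C\ge0$. The adjunction inequality gives $C^2+K_\omega\cdot C\ge2g-2$, with equality only if $C$ is embedded (see \cite{MS}). Thus $C^2\ge g-1$, and $C^2=-1$ only for an exceptional sphere. By minimality, $C^2\ge0$.

By \cite[Theorem 1.3]{T3}, a nonzero class $A$ is represented by a positive combination of $J$-curves whenever Taubes' perturbed equations for $\fs_A$ have solutions for an unbounded set of values of the parameter. This applies to every nonzero persistent class. Positivity of intersections now gives $A\cdot A'\ge0$. For the last statement take $A'=K_\omega-A$.
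\end{proof}

\begin{prop}\label{symp}
Let $Y=Y_0\#m\CPb$, where $Y_0$ is a minimal symplectic manifold. Then $Y$ has an SW-minimal model in which $\cL$ is the set of basic classes of $Y_0$ and $v=c_1^2(Y_0)$. Some vertex of the convex hull of $\cL$ has weight $1$.
\end{prop}

\begin{proof}
By Corollary~\ref{blowup} we may assume that $Y=Y_0$. Taubes \cite{T1,T2} proved that $K_\omega$ has weight $1$, and that every other basic class $L$ satisfies $L\cdot[\omega]<K_\omega\cdot[\omega]$. So $K_\omega$ is a vertex.

If $L=2A-K_\omega$ is basic, then $A$ is persistent and $d(L)\ge0$. Lemma~\ref{positive} gives $d(L)=0$; that is, $A^2=K_\omega\cdot A$ and $L^2=K_\omega^2$. For a second basic class $L'=2A'-K_\omega$,
\[ K_\omega^2-L\cdot L'=2(A-A')^2=2A\cdot(K_\omega-A')+2A'\cdot(K_\omega-A)\ge0. \]
The same holds for $-L'$, which proves Definition~\ref{model}(b).
\end{proof}

\section{The Classification Theorem}

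\begin{thm}\label{class}
Let $Y$ have an SW-minimal model, with $\cL=\cL(Y)$ and $v=v(Y)$. Let $X$ be the rational blowdown of any smoothly embedded $C_p\subset Y$, and suppose that $X$ is simply connected and has a basic class. Then $X$ has an SW-minimal model, and $\bar\cL=\cL(X)$ and $\bar v=v(X)$ satisfy one of the following.
\begin{itemize}
\item[(A)] $\bar v=v$, and for some $n\in\{1,2,p\}$,
\[ \bar\cL=\{\varphi(L)+j\theta\mid L\in\cL,\ j=n-1,n-3,\dots,1-n\}. \]
Here $\varphi$ is an injective linear map on the span of $\cL$ which preserves intersection numbers, and $\theta$ has square $0$ and is orthogonal to $\varphi(\cL)$. The weight of $\varphi(L)+j\theta$ is that of $L$.
\item[(B)] $\bar v>v$, and $\bar\cL=\cF\cup-\cF$, where $\cF$ is an affine image, with the same weights, of the subset of $\cL$ on which some linear function is maximal.
\end{itemize}
\end{thm}

Thus a blowdown which does not increase $v$ either leaves $\cL$ unchanged or acts on it like a logarithmic transform. We begin with a computation that will be used twice.

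\begin{lem}\label{face}
Let $\cB$ be a weighted set with a minimal model in a nondegenerate quadratic space $V$. Let $q\ge2$ be an integer, and let $h:V\to\Q$ be a linear function whose values on $\cB$ are integers of the parity of $q$. Let $\psi$ be a linear map from $V$ to a quadratic space which is injective on $\ker h$ and satisfies
\begin{equation}\label{psi}
\psi(z)\cdot\psi(z')=z\cdot z'+\frac{q-1}{q^2}\,h(z)h(z').
\end{equation}
Assume one of the following:
\begin{itemize}
\item[(i)] $|h|\le q$ on $\cB$;
\item[(ii)] $q=2$, $h(z)=-z\cdot(e_1+\cdots+e_4)$, and $\psi(e_1+\cdots+e_4)=0$.
\end{itemize}
Suppose that $\bar\cB=\{\psi(\kappa)\mid\kappa\in\cB,\ h(\kappa)=\pm q\}$ is a weighted set in which $\psi(\kappa)$ has the weight of $\kappa$. Then $\bar\cB$ has a minimal model, and it satisfies either {\rm(A)} with $n\le2$ or {\rm(B)}.
\end{lem}

\begin{proof}
In case (ii), set $g_i=\psi(e_1+e_{i+1})$ for $i=1,2,3$. Then $g_i\cdot g_j=-\delta_{ij}$ by \eqref{psi}. There are eight sums $\pm e_1\pm\cdots\pm e_4$ on which $h=\pm2$. Their images are the classes $\pm2\psi(e_i)$, $1\le i\le4$, and these are the eight classes $\pm g_1\pm g_2\pm g_3$. So the $g_i$, the $\psi(e_i)$ with $i>4$, and $\psi(\cL)$ form a minimal model. This is (A) with $n=1$.

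In case (i), reorder the $e_i$ and change their signs so that the integers $h(e_i)$ are positive for $i\le k$ and zero for $i>k$. Put
\[ E=e_1+\cdots+e_k,\qquad M=h(E)\ge k,\qquad a=\max_{\cL}h\ge0. \]
Since $\bar\cB$ is not empty, $a+M=q$. Let $\cF=\{\psi(L+E)\mid L\in\cL,\ h(L)=a\}$. Then
\[ \bar\cB=\Bigl\{\bar L+\sum_{i>k}\pm\psi(e_i)\Bigm|\bar L\in\cF\cup-\cF\Bigr\}. \]
The $\psi(e_i)$ with $i>k$ have square $-1$ and are orthogonal to each other and to $\cF$. For $h(L)=h(L')=a$,
\begin{equation}\label{prod}
\psi(L+E)\cdot\psi(L'+E)=L\cdot L'+(q-1-k).
\end{equation}

If $k=q$, then $M=q$ and $h$ vanishes on $\cL$. The class $\psi(E)$ has square $-1$ and is orthogonal to $\psi(\cL)$, and $\cF\cup-\cF=\psi(\cL)\pm\psi(E)$. Adjoining $\psi(E)$ to the $\psi(e_i)$ with $i>k$, we obtain (A) with $n=1$.

If $k\le q-1$, then \eqref{prod} shows that $\bar\cL=\cF\cup-\cF$ satisfies Definition~\ref{model}(b) with $\bar v=v+q-1-k$. For $k<q-1$ this is (B). For $k=q-1$ there are two possibilities. If $M=q$, then $h$ vanishes on $\cL$, and we have (A) with $n=2$, $\varphi=\psi$ and $\theta=\psi(E)$. If $M=q-1$, then $a=1$, and by parity $h(L)=\pm1$ for every $L\in\cL$. Hence $\bar\cL=\varphi(\cL)$, where
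\[ \varphi(z)=\psi(z+h(z)E). \]
By \eqref{psi}, $\varphi$ preserves intersection numbers on the orthogonal complement of the $e_i$ in $V$. That space is nondegenerate, so $\varphi$ is injective on it. This is (A) with $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
By Proposition~\ref{formula}, $X$ has simple type, and we must find the basic classes of $Y$ which descend, together with their images under $\pi$.

Apply Lemma~\ref{sphere} to the spheres of $C_p$. A taut sphere of square $-2$ is orthogonal to every basic class. It is then orthogonal to every $e_i$, and so it cannot be adjacent in the chain to an exceptional sphere. Thus $u_1,\dots,u_{p-2}$ are either all taut or all exceptional.

\smallskip
\noindent{\bf Case 1.} {\em Either $p=2$, or $u_1,\dots,u_{p-2}$ are taut.}

Let $V$ be the orthogonal complement of $u_1,\dots,u_{p-2}$ in $H_2(Y;\Q)$. It is nondegenerate and contains the basic classes. Let $h(z)=z\cdot u_0$. For $z\in V$, \eqref{fi} gives $z\cdot f_i=-h(z)/p$ for all $i$. So a basic class descends exactly when $h=\pm p$. By \eqref{proj}, the map $\psi=\pi|_V$ satisfies \eqref{psi} with $q=p$ and is the identity on $\ker h$.

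If $u_0$ is taut, we apply Lemma~\ref{face}(i). If $u_0$ is exceptional, it has no taut neighbor of square $-2$; so $p=2$. After relabeling the $e_i$ and changing signs, Lemma~\ref{face}(ii) applies.

\smallskip
\noindent{\bf Case 2.} {\em $p\ge3$, and $u_1,\dots,u_{p-2}$ are exceptional.}

We first claim that, after reordering the $e_i$ and changing their signs,
\begin{equation}\label{standard}
u_j=e_j-e_{j+1},\qquad 1\le j\le p-2.
\end{equation}
This can be arranged for $j\le2$, since $u_1$ and $u_2$ have exactly one index in common. Suppose that it holds for $j<l$, where $l\ge3$. Since $u_l\cdot u_{l-1}=1$, one term of $u_l$ is $e_l$ or $-e_{l-1}$, and the other has index different from $l-1$ and $l$. If the first term is $e_l$, orthogonality to $u_1,\dots,u_{l-2}$ forces the other index to be new, as required. If it is $-e_{l-1}$, the same orthogonality forces $l=3$ and $u_3=-e_1-e_2$. Then $u_3\equiv u_1\pmod2$, which is impossible because $u_0\cdot u_1=1$ and $u_0\cdot u_3=0$. This proves the claim.

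Now put $E=e_1+\cdots+e_{p-1}$. Let $V'$ be the orthogonal complement of $e_1,\dots,e_{p-1}$ in $H_2(Y;\Q)$, and let
\[ \cB'=\{L\pm e_p\pm\cdots\pm e_m\mid L\in\cL\}\subset V'. \]
This weighted set has a minimal model with the same $\cL$ and $v$. From \eqref{standard} and the intersection numbers of $u_0$ with the other spheres,
\[ u_0=tE-e_1+\beta \]
for an integer $t$ and an integral class $\beta\in V'$. Note that $\lambda\cdot\beta\equiv\beta^2\pmod2$ for $\lambda\in\cB'$. If $u_0$ is exceptional, then $t\in\{0,1\}$ and $\beta$ is a sum of classes $\pm e_i$ with distinct indices $i\ge p$. If $u_0$ is taut, then
\begin{equation}\label{bound}
|t-1|+(p-2)|t|+|\lambda\cdot\beta|\le p\qquad\text{for all }\lambda\in\cB'.
\end{equation}
So $t\in\{-1,0,1\}$, unless $p=3$ and $t=2$. When $p=3$, replacing $(e_1,e_2)$ by $(-e_2,-e_1)$ preserves \eqref{standard} and replaces $t$ by $1-t$. We may therefore assume that $t=-1$, $0$ or $1$. Since $u_0^2=-(p+2)$, we have $\beta^2=0$, $-(p+1)$ or $-4$, respectively.

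Solving \eqref{fi} gives
\[ f_i=e_i+\xi,\qquad \xi=-\frac1p\bigl((t+1)E+\beta\bigr). \]
A basic class of $Y$ has the form $\kappa=\lambda-\sum_{i<p}y_ie_i$, with $\lambda\in\cB'$ and $y_i=\pm1$, and it has the weight of $\lambda$. Set $s=\sum y_i$; this can be any of $p-1,p-3,\dots,1-p$. Since $\kappa\cdot f_i=y_i+\kappa\cdot\xi$, there are just two ways in which $\kappa$ can descend. The first is that $\kappa\cdot\xi=0$. This condition and the resulting class are
\begin{equation}\label{first}
(t+1)s+\lambda\cdot\beta=0,\qquad \pi(\kappa)=\lambda+s\xi.
\end{equation}
The second is that, up to the sign of $\kappa$, all $y_i=1$ and $\kappa\cdot\xi=-2$. This condition and the resulting class are
\begin{equation}\label{second}
(t+1)(p-1)+\lambda\cdot\beta=2p,\qquad \pi(\kappa)=\lambda-2E-(p-1)\xi.
\end{equation}
We take the values of $t$ in turn.

\smallskip
{\em Suppose $t=-1$.} Then $u_0$ is taut, and \eqref{bound} shows that $\beta$ is orthogonal to $\cB'$, hence to $\cL$ and to $e_p,\dots,e_m$. Every basic class satisfies \eqref{first}, and $\xi=-\beta/p$ has square $0$. The basic classes of $X$ are all the classes $\lambda+s\xi$. This is (A) with $n=p$, $\theta=\xi$, and $\varphi$ the inclusion. (Compare Example 1.)

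\smallskip
{\em Suppose $t=0$.} Define $\varphi(z)=z-(z\cdot\beta)\xi$ on $V'$. Since $z\cdot\xi=-(z\cdot\beta)/p$ and $\xi^2=-2/p$, this map preserves intersection numbers, and so it is injective. If $|\lambda\cdot\beta|\le p-1$, then \eqref{first} has the solution $s=-\lambda\cdot\beta$, which yields the class $\varphi(\lambda)$. When $u_0$ is taut, \eqref{bound} shows that this accounts for every $\lambda$, and \eqref{second} has no solutions.

When $u_0$ is exceptional, $\beta$ is a sum of $p+1$ classes $\pm e_i$, and the remaining $\lambda$ have $\lambda\cdot\beta=\pm(p+1)$. Condition \eqref{second} reads $\lambda\cdot\beta=p+1$. Using $E=-p\xi-\beta$, the class it yields is
\[ \lambda+2\beta+(p+1)\xi=\varphi(\lambda+2\beta). \]
Adding $2\beta$ to such a $\lambda$ merely reverses $p+1$ signs. It is therefore a weight-preserving bijection onto the elements of $\cB'$ with $\lambda\cdot\beta=-(p+1)$. Taking negatives accounts for the images of those with $\lambda\cdot\beta=p+1$.

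In either case the weighted set of basic classes of $X$ is $\varphi(\cB')$, and we have (A) with $n=1$.

\smallskip
{\em Suppose $t=1$.} Now $\beta^2=-4$ and $\xi^2=-4/p$. The maps
\[ \varphi(z)=z-\tfrac12(z\cdot\beta)\xi,\qquad \rho(z)=z+\tfrac12(z\cdot\beta)\beta \]
preserve intersection numbers on $V'$, and $\rho$ is the reflection in $\beta$. Write $\lambda\cdot\beta=2j$. If $u_0$ is taut, then $|j|\le1$ by \eqref{bound}. If $u_0$ is exceptional, then $\beta$ is a sum of four classes $\pm e_i$ and $|j|\le2$. Since $p\ge3$, condition \eqref{first} can be solved exactly when $j\equiv p-1\pmod2$, and it yields $\varphi(\lambda)$. Condition \eqref{second} reads $j=1$. Using $2E=-p\xi-\beta$, it yields
\[ \lambda+\beta+\xi=\varphi\rho(\lambda). \]
By symmetry we also obtain $\varphi\rho(\lambda)$ when $j=-1$.

If $p$ is odd, the basic classes of $X$ are thus the $\varphi(\lambda)$ with $j$ even and the $\varphi\rho(\lambda)$ with $j$ odd. The reflection $\rho$ fixes each $\lambda$ with $j=0$, and it reverses four signs in each $\lambda$ with $j=\pm2$. So the weighted set of basic classes of $X$ is $\varphi\rho(\cB')$, and we have (A) with $n=1$.

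If $p$ is even, only the $\lambda$ with $j=\pm1$ contribute, and each contributes both $\varphi(\lambda)$ and $\varphi\rho(\lambda)$. These are the two classes $\psi(\lambda)\pm g$, where
\[ \psi(z)=\varphi\bigl(z+\tfrac14(z\cdot\beta)\beta\bigr),\qquad g=\tfrac12\varphi(\beta). \]
The class $g$ has square $-1$ and is orthogonal to the image of $\psi$. The map $\psi$ has kernel $\Q\beta$ and satisfies \eqref{psi} with $q=2$ and $h(z)=z\cdot\beta$. Apply Lemma~\ref{face} to $\cB'$, using (i) if $u_0$ is taut and (ii) if it is exceptional. Adjoining $g$ to the resulting minimal model gives one for $X$, and the proof is complete.
\end{proof}

The case $t=0$ and the two parities of the case $t=1$ are the counterparts of the three embeddings of Example 3.

\section{Rational Blowups of Knot Surgery Manifolds}

The manifold $X$ of Theorem~\ref{class} need not be symplectic even when $Y$ is. It does inherit an SW-minimal model, and so the theorem can be iterated.

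\begin{thm}\label{iterate}
Let $X$ be simply connected, with $b^+>1$ and with at least one basic class. Suppose that a finite sequence of rational blowups, ordinary blowups and ordinary blowdowns converts $X$ into a symplectic manifold $Y$ with minimal model $Y_0$. Then $X$ has an SW-minimal model, and $v(X)\ge c_1^2(Y_0)\ge0$. If $v(X)=c_1^2(Y_0)$, then some vertex of the convex hull of $\cL(X)$ has weight $1$, and $\cL(X)$ has at least as many elements as $\cL(Y)$.
\end{thm}

\begin{proof}
Read the sequence backwards, from $Y$ to $X$. Each step is a rational blowdown, an ordinary blowdown or an ordinary blowup. By Proposition~\ref{formula} and (SW1), if one manifold in the sequence has no basic classes, then neither do the later ones. So they all have basic classes. By Proposition~\ref{symp}, Corollary~\ref{blowup} and Theorem~\ref{class}, they all have SW-minimal models, and $v$ is nondecreasing, starting from $c_1^2(Y_0)$.

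If $v$ is constant, each rational blowdown is of type (A). Such a step does not decrease the number of elements of $\cL$, because $\varphi$ is injective. Suppose that $L$ is a vertex of weight $1$ before the step. Choose a linear function $\ell$ whose maximum on $\varphi(\cL)$ is attained only at $\varphi(L)$. After a small perturbation we may assume that $\ell(\theta)\ne0$ unless $\theta=0$. The maximum of $\ell$ on $\bar\cL$ is then attained at a single point, one of $\varphi(L)\pm(n-1)\theta$. This point is a vertex of weight $1$. Proposition~\ref{symp} starts the induction.
\end{proof}

\begin{cor}\label{obstruct}
Let $X$ be simply connected, with $b^+>1$ and with at least one basic class. Suppose that the intersection form vanishes on the span of the basic classes, and that no vertex of their convex hull has Seiberg-Witten invariant $\pm1$. Then no finite sequence of rational blowups, ordinary blowups and ordinary blowdowns makes $X$ symplectic.
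\end{cor}

\begin{proof}
Otherwise Theorem~\ref{iterate} applies. The span of the basic classes contains no class of square $-1$; so $m=0$, the set $\cL(X)$ is the set of basic classes, and $v(X)=0$. Equality must then hold in Theorem~\ref{iterate}, and there is a vertex of weight $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \cite{FS3}, $E(n)_K$ is homeomorphic to $E(n)$, and
\[ \sum_\kappa SW(\kappa)\exp(\kappa)=\pm(\tau-\tau^{-1})^{n-2}\Delta_K(\tau^2),\qquad \tau=\exp(F), \]
where $\Delta_K$ is the symmetrized Alexander polynomial. The basic classes are multiples of the class $F$, which has square $0$. The weight of each extreme class is the absolute value of the leading coefficient of $\Delta_K$, so Corollary~\ref{obstruct} applies.

For each $a\ge2$ there is a twist knot with $\Delta_K(x)=ax-(2a-1)+ax^{-1}$. The corresponding manifolds $E(2)_K$ are distinguished by their largest weight, $2a-1$.
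\end{proof}

\begin{proof}[Proof of Theorem~\ref{kod}]
The inequality follows from Theorem~\ref{iterate}, since $v(X)=c_1^2(X_0)$ by Proposition~\ref{symp}. For these manifolds the Kodaira dimension is $2$ if the canonical class of the minimal model has positive square, $1$ if it is nonzero of square $0$, and $0$ if it vanishes. By \cite{T1,T2}, the last happens exactly when $\cL$ has one element.

If $X$ has Kodaira dimension less than $2$, then $v(X)=v(Y)=0$, so $Y$ also has Kodaira dimension less than $2$. If in addition $\cL(X)$ has one element, then so does $\cL(Y)$, by the last statement of Theorem~\ref{iterate}.
\end{proof}

\section{Generalized Rational Blowups}

Let $N$ be any linear plumbing of spheres of square at most $-2$, and let $B$ be any rational ball with the same oriented boundary. We call the replacement of an embedded copy of $B$ by $N$ a {\em generalized rational blowup}. This includes the inverses of the blowdowns of \cite{P}. It preserves $b_1$ and $b^+$, but we no longer assume simple connectivity. The obstruction in this section uses the invariant of Bauer and Furuta and is independent of \S5.

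\begin{thm}\label{general}
No manifold obtained from $K3\#K3\#K3$ by a finite sequence of generalized rational blowups, ordinary blowups and ordinary blowdowns is symplectic.
\end{thm}

\begin{proof}
All the manifolds involved have $b_1=0$ and $b^+=9$. For a spin$^c$ structure $\fs$ on such a manifold $Z$, the invariant $BF(Z,\fs)$ of \cite{BF} is an $S^1$-equivariant stable homotopy class of maps $(\C^a)^+\to(\R^{b^+})^+$. Here $a=(c_1(\fs)^2-\mathrm{sign}(Z))/8$, and $d(\fs)=2a-1-b^+$. If the invariant is nonzero, the Seiberg-Witten equations have a solution for every metric and perturbation. Consider the property
\begin{itemize}
\item[($*$)] there is a spin$^c$ structure $\fs$ with $BF(Z,\fs)\ne0$ and $d(\fs)>0$.
\end{itemize}
By Lemma~\ref{positive}, ($*$) fails for minimal symplectic manifolds. By Bauer's theorem \cite{B}, it holds for the spin structure on $K3\#K3\#K3$, where $d=2$. A symplectic manifold can be blown down to a minimal one, so it suffices to show that all three operations preserve ($*$).

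The invariant of a connected sum is the smash product of the invariants of the summands \cite{B}. The invariant of $\CPb$, with $c_1$ a generator, is the identity; so blowups preserve ($*$). If $BF(Z\#\CPb,\fs)\ne0$, then $BF(Z,\fs|_Z)\ne0$, and $d(\fs|_Z)\ge d(\fs)$. So blowdowns preserve it also.

Finally, let $Z=Z^*\cup B$ and $Z'=Z^*\cup N$, and let $\ft$ be the restriction of $\fs$ to the lens space $M=\partial B$. Since $\ft$ extends over a rational ball, its correction term vanishes \cite{OS1}. By \cite{OS2}, this correction term is the maximum of $(c_1^2+b_2(N))/4$ over the extensions of $\ft$ to $N$. Hence some extension has $c_1^2=\mathrm{sign}(N)$. Gluing it to $\fs|_{Z^*}$ gives a structure $\fs'$ on $Z'$ with $d(\fs')=d(\fs)$.

Because $M$ has positive scalar curvature, its Floer spectrum has the form $(\C^k)^+$ \cite{M1}. Both $B$ and $N$ have $b_1=b^+=0$ and $c_1^2=\mathrm{sign}$. So their relative invariants are both stable $S^1$-maps $S^0\to(\C^k)^+$ of degree $\pm1$ on the fixed sets. The existence of such a map forces $k\ge0$. By equivariant obstruction theory the map is then determined by its degree on the fixed sets, and so the two relative invariants agree up to sign. The gluing theorem \cite{M2} expresses the invariant of each closed manifold as the composite of the relative invariants of its two pieces. Thus $BF(Z',\fs')=\pm BF(Z,\fs)$, and ($*$) is preserved.
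\end{proof}

\begin{thebibliography}{HLW}

\bibitem[B]{B} S. Bauer, {\em A stable cohomotopy refinement of Seiberg-Witten invariants: II}, Invent. Math. {\bf 155} (2004), 21--40.

\bibitem[BF]{BF} S. Bauer and M. Furuta, {\em A stable cohomotopy refinement of Seiberg-Witten invariants: I}, Invent. Math. {\bf 155} (2004), 1--19.

\bibitem[D]{D} J. Dorfmeister, {\em Kodaira dimension of fiber sums along spheres}, Geom. Dedicata {\bf 177} (2015), 1--25.

\bibitem[ES]{ES} J. Evans and I. Smith, {\em Bounds on Wahl singularities from symplectic topology}, Algebr. Geom. {\bf 7} (2020), 59--85.

\bibitem[FS1]{FS1} R. Fintushel and R. Stern, {\em Rational blowdowns of smooth $4$-manifolds}, J. Differential Geom. {\bf 46} (1997), 181--235. Our references are to the arXiv version of May 1995.

\bibitem[FS2]{FS2} R. Fintushel and R. Stern, {\em Immersed spheres in $4$-manifolds and the immersed Thom conjecture}, Turkish J. Math. {\bf 19} (1995), 145--157.

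\bibitem[FS3]{FS3} R. Fintushel and R. Stern, {\em Knots, links, and $4$-manifolds}, Invent. Math. {\bf 134} (1998), 363--400.

\bibitem[HLW]{HLW} He, Li and Wang, {\em The Seiberg-Witten simple type conjecture}, arXiv:2612.19395.

\bibitem[Kh]{Kh} T. Khodorovskiy, {\em Smooth embeddings of rational homology balls}, Topology Appl. {\bf 161} (2014), 386--396.

\bibitem[M1]{M1} C. Manolescu, {\em Seiberg-Witten-Floer stable homotopy type of three-manifolds with $b_1=0$}, Geom. Topol. {\bf 7} (2003), 889--932.

\bibitem[M2]{M2} C. Manolescu, {\em A gluing theorem for the relative Bauer-Furuta invariants}, J. Differential Geom. {\bf 76} (2007), 117--153.

\bibitem[MS]{MS} D. McDuff and D. Salamon, {\em $J$-holomorphic Curves and Symplectic Topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[OS1]{OS1} P. Ozsv\'ath and Z. Szab\'o, {\em Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. {\bf 173} (2003), 179--261.

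\bibitem[OS2]{OS2} P. Ozsv\'ath and Z. Szab\'o, {\em On the Floer homology of plumbed three-manifolds}, Geom. Topol. {\bf 7} (2003), 185--224.

\bibitem[P]{P} J. Park, {\em Seiberg-Witten invariants of generalised rational blow-downs}, Bull. Austral. Math. Soc. {\bf 56} (1997), 363--384.

\bibitem[Sy]{Sy} M. Symington, {\em Symplectic rational blowdowns}, J. Differential Geom. {\bf 50} (1998), 505--518.

\bibitem[T1]{T1} C. Taubes, {\em The Seiberg-Witten invariants and symplectic forms}, Math. Res. Lett. {\bf 1} (1994), 809--822.

\bibitem[T2]{T2} C. Taubes, {\em More constraints on symplectic forms from Seiberg-Witten invariants}, Math. Res. Lett. {\bf 2} (1995), 9--13.

\bibitem[T3]{T3} C. Taubes, {\em $SW\Rightarrow Gr$: from the Seiberg-Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. {\bf 9} (1996), 845--918.

\end{thebibliography}

\end{document}
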